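\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\e}{\varepsilon}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dc}{\mathbin{\dot\cup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Vector bundles on nearby metric spaces]{Vector Bundles on Nearby
Metric Spaces \\ and the Sign of a Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rieffel's theorem that vector bundles, and
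homotopies between them, pass from a compact metric space to any space
sufficiently close to it for Gromov--Hausdorff distance, with control of
Lipschitz constants. The proof uses only the spectral theorem for
matrices and McShane's extension formula. One construction gives both
existence and uniqueness, for both real and complex bundles, and it
improves the constants.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to show that the main theorem of Rieffel's paper \cite{R2}
can be proved with a few lines of linear algebra. That paper was prompted
by the ``monopole bundles'' that physicists attach to finite
approximations of the two-sphere. Topology cannot single out such a
bundle on a finite subset of the sphere, where all line bundles are
isomorphic. Rieffel's remedy is to present a bundle by a
projection-valued function, and to admit only homotopies along which the
Lipschitz constant $L$ of this function stays small. He proves that this
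finer information passes from a space to its neighbors.

\begin{theorem}[Informal version of Theorem~\ref{thmain}]
For each $n$ and $\e>0$ there are positive numbers $r$, $s$, $s'$ with
the following property. Suppose that compact metric spaces $X$ and $Y$
are at Hausdorff distance less than $\e$ for a metric on their disjoint
union. Let $p_0$ and $p_1$ be $n\times n$ projection-valued functions on
$X$, joined by a path of such functions along which $L<r$. Then each
$p_j$ extends to a projection-valued function on $X\dc Y$ with $L<s$.
However these two extensions are chosen, they are joined by a path of
projection-valued functions along which $L<s'$, and so they give
isomorphic vector bundles on $Y$.
\end{theorem}

The precise statement is theorem~6.5 of \cite{R2}. The proof there
extends a projection to a self-adjoint function, and converts this back
into a projection by a Cauchy integral. To estimate the integral it uses
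the lower semicontinuity and strong Leibniz property of $L$, together
with a limit over expanding contours due to Hanfeng Li
\cite[proposition~3.1]{HL}. Further arguments handle real scalars and
continuity in the homotopy parameter. Uniqueness has its own chain of
results, in which a homotopy is cut into short pieces that are lifted
separately. The numerical bounds rest on the computation of a projection
constant in \cite{R1}. We know of no simpler proof in the literature; the
sequel \cite{R3} carries the same contour method over to quantum metric
spaces.

We keep Rieffel's plan of extending first and then taking a spectral
projection, as well as his view of the second step as a retraction (see
the remark after corollary~6.3 of \cite{R2}). Three changes make the
apparatus just described unnecessary.

First, we compare two matrices at a time. A single inequality,
Lemma~\ref{lemsign}, then gives both the Lipschitz bound and continuity in
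the parameter, over either field. The inequality is not new. It is a case
of the $\sin\theta$ theorem of Davis and Kahan \cite{DK}, and of Ren-Cang
Li's bound for the unitary polar factor \cite{RL}, and it is the two-point
case of Hanfeng Li's estimate. We prove it by writing down a Sylvester
equation, as is customary in that subject, and testing it on one
eigenvector.

Second, we read off the spectral gap of an extension $a$ from a nearby
point of $X$, rather than from an estimate for $\|a^2-a\|$. We therefore
need no bound on $\|a\|$, and it is enough to extend each matrix entry by
McShane's formula \cite{McS}.

Third, we build the entire homotopy before retracting. The self-adjoint
extensions of a given projection, with a given Lipschitz bound, form a
convex set, so that uniqueness costs only two line segments.

Section~\ref{secset} fixes notation. The retraction is constructed in
Section~\ref{secproj} and the extensions in Section~\ref{secfun}. They are
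combined in Section~\ref{secbun}, where we also find that Rieffel's
threshold $1/14$ can be raised to $1/4$. Section~\ref{secex} contains two
examples. No result of the papers cited above is assumed in the proof.

\tableofcontents

\section{The setting}
\label{secset}

Fix a positive integer $n$, and take the scalars to be either $\bR$ or
$\bC$. Matrices are $n\times n$ and carry the operator norm. All of our
metric spaces are compact and non-empty. For such a space $(Z,\rho)$ let
$\cS(Z)$ be the real vector space of continuous functions from $Z$ to the
self-adjoint matrices, with the supremum norm. It carries the seminorm
\[
L(a)=\sup_{z\ne w}\frac{\|a(z)-a(w)\|}{\rho(z,w)},
\]
which may be infinite. A \emph{path} in $\cS(Z)$ is a norm-continuous map
from $[0,1]$ to $\cS(Z)$, or equivalently, by compactness, a continuous
self-adjoint function on $Z\times[0,1]$. A closed subset $X$ of $Z$ is
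\emph{$\e$-dense}, for $\e>0$, if each $z\in Z$ satisfies
$\rho(z,x)\le\e$ for some $x\in X$.

A \emph{projection on $Z$} is a $p\in\cS(Z)$ with $p^2=p$. As in
\cite{R2}, we write $\cP_n^r(Z)$ for the set of projections on $Z$ with
$L(p)<r$. The vector bundle of $p$ has as its fiber at $z$ the range of
$p(z)$.

Let us recall why projections joined by a path of projections have
isomorphic bundles. By uniform continuity it suffices to consider
projections $p$ and $p'$ with $\|p-p'\|<1$. If $\xi\ne0$ is in the range
of $p(z)$, then $\|\xi-p'(z)\xi\|<\|\xi\|$, so $p'(z)$ is injective on
that range. By symmetry $p(z)$ and $p'(z)$ have the same rank, and so
multiplication by $p'$ is an isomorphism between the two bundles.

\section{Projections and the sign of a matrix}
\label{secproj}

For an invertible self-adjoint matrix $a$, let $\sgn a$ and $|a|$ be
obtained by replacing each eigenvalue by its sign and by its absolute
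value respectively. Thus $\sgn a$ is a self-adjoint unitary that commutes
with $|a|$, and their product is $a$.

\begin{lemma}
\label{lemsign}
Let $c>0$, and let $a$ and $b$ be self-adjoint matrices with no
eigenvalue in $(-c,c)$. Then
\[
\|\sgn a-\sgn b\|\le c^{-1}\|a-b\|.
\]
\end{lemma}

\begin{proof}
Set $u=\sgn a$ and $v=\sgn b$. Then
\[
|a|(u-v)+(u-v)|b|=(a-b)-u(a-b)v,
\]
since both sides equal $a-b-|a|v+u|b|$. The right-hand side has norm at
most $2\|a-b\|$. Because $u-v$ is self-adjoint, it has a unit eigenvector
$\xi$ with eigenvalue $\mu=\pm\|u-v\|$. Applying
$T\mapsto\langle\xi,T\xi\rangle$ to the left-hand side gives
$\mu\bigl(\langle\xi,|a|\xi\rangle+\langle\xi,|b|\xi\rangle\bigr)$, whose
absolute value is at least $2c\|u-v\|$.
\end{proof}

\begin{notation}
For a closed subset $X$ of $Z$ and for $K\ge0$, let $\cE_K$ be the set of
all $a\in\cS(Z)$ such that $L(a)\le K$ and $a|_X$ is a projection on $X$.
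\end{notation}

\begin{keylemma}
\label{keylem}
Suppose that $X$ is $\e$-dense in $Z$ and that $2\e K<1$. Then the formula
\[
(Ra)(z)=\tfrac12\bigl(1+\sgn(2a(z)-1)\bigr)
\]
defines a continuous map $R$ from $\cE_K$ to the projections on $Z$, and
\[
L(Ra)\le K(1-2\e K)^{-1}.
\]
Moreover, $(Ra)(z)=a(z)$ whenever $a(z)$ is a projection, and in
particular for all $z\in X$.
\end{keylemma}

\begin{proof}
Set $c=1-2\e K$. Given $a\in\cE_K$ and $z\in Z$, choose $x\in X$ with
$\rho(z,x)\le\e$. The matrix $2a(z)-1$ is within $2\e K$ of the unitary
$2a(x)-1$, so it has no eigenvalue in $(-c,c)$. Thus $(Ra)(z)$ is defined,
and it is a projection. For $a,b\in\cE_K$ and $z,w\in Z$,
Lemma~\ref{lemsign} now gives
\[
\|(Ra)(z)-(Rb)(w)\|\le c^{-1}\|a(z)-b(w)\|.
\]
Taking $b=a$ yields the bound on $L(Ra)$, while taking $w=z$ yields the
continuity of $R$. The last assertion holds because a self-adjoint
unitary is its own sign.
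\end{proof}

\section{Extending matrix-valued functions}
\label{secfun}

The size of the matrices enters only through the following constant.

\begin{definition}
\label{defext}
A number $\kappa\ge1$ is an \emph{extension constant} if, whenever $X$ is
a non-empty closed subset of a compact metric space $Z$ and $f_t$ is a
path in $\cS(X)$ with $L(f_t)\le r$ for all $t$, there is a path $g_t$ in
$\cS(Z)$ with $g_t|_X=f_t$ and $L(g_t)\le\kappa r$ for all $t$.
\end{definition}

An explicit extension constant is provided by McShane's formula
\cite{McS}, used with a parameter as in proposition~5.1 of \cite{R2}.

\begin{proposition}
\label{propext}
Over $\bR$ the number $n$ is an extension constant, and over $\bC$ so is
$(2n^2-n)^{1/2}$.
\end{proposition}

\begin{proof}
For an $r$-Lipschitz function $h\colon X\to\bR$ set
\[
\tilde h(z)=\min_{x\in X}\bigl(h(x)+r\rho(x,z)\bigr).
\]
Then $\tilde h$ agrees with $h$ on $X$, and it is $r$-Lipschitz, being a
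minimum of $r$-Lipschitz functions. Also
$\|\tilde h_1-\tilde h_2\|\le\|h_1-h_2\|$, so paths go to paths. Apply
this to the diagonal entries of $f_t$ and to the real and (over $\bC$)
imaginary parts of the entries above the diagonal, and fill in the
remaining entries of $g_t$ by self-adjointness. The matrix
$g_t(z)-g_t(w)$ then consists of $n^2$ real numbers over $\bR$, or
$2n^2-n$ over $\bC$, each of absolute value at most $r\rho(z,w)$. Its
norm is at most the square root of the sum of their squares.
\end{proof}

Rieffel states his theorem in terms of a constant $\lambda_n$. By
definition \cite[notation~5.4]{R2}, this is the least constant with the
property of Definition~\ref{defext} over $\bC$ when two further demands
are made: any compact parameter space must be allowed in place of
$[0,1]$, and the extension must preserve the supremum norm. So
$\lambda_n$ is an extension constant over $\bC$ by its very definition.
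It is also one over $\bR$, since the entrywise real part $(a+\bar a)/2$ of
a self-adjoint matrix $a$ is symmetric and has norm at most $\|a\|$. We
will work with an arbitrary extension constant, so that our results hold
both for $\lambda_n$ and for the constants of Proposition~\ref{propext}.

\section{Extending bundles and their homotopies}
\label{secbun}

We first treat an $\e$-dense subset.

\begin{theorem}
\label{thsub}
Let $X$ be $\e$-dense in $Z$, let $\kappa$ be an extension constant, and
let $p_t$ be a path of projections on $X$ with $L(p_t)\le r$ for all $t$.
Suppose that $\kappa r\le K<1/(2\e)$, and set $K'=K(1-2\e K)^{-1}$.
\begin{itemize}
\item[{\rm a)}] There is a path $P_t$ of projections on $Z$ with
$P_t|_X=p_t$ and $L(P_t)\le K'$ for all $t$.
\item[{\rm b)}] Any projections $Q_0$ and $Q_1$ on $Z$ with $Q_j|_X=p_j$
and $L(Q_j)\le K$ are joined by a path $Q_t$ of projections on $Z$ with
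$L(Q_t)\le K'$ for all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Extend $p_t$ to a path $g_t$ in $\cS(Z)$ with $L(g_t)\le\kappa r$. This
path lies in $\cE_K$, so by Key Lemma~\ref{keylem} we can take $P_t=Rg_t$
in part a).

For part b), note that $Q_j$ and $g_j$ both restrict to $p_j$ and both
have Lipschitz constant at most $K$. The same is then true of their convex
combinations. So we obtain a path in $\cE_K$ by going along the segment
from $Q_0$ to $g_0$, then along $g_t$, and then along the segment from
$g_1$ to $Q_1$. Apply $R$ to this path. Since $RQ_j=Q_j$, the result is
the required path.
\end{proof}

We now come to two nearby spaces $X$ and $Y$. Let $\rho$ be a metric on
their disjoint union $X\dc Y$ that agrees with the given metric on each,
and let $\dist_H^\rho$ denote Hausdorff distance for $\rho$. We write
$p\oplus q$ for the function on $X\dc Y$ that equals $p$ on $X$ and $q$ on
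$Y$. For $\kappa=\lambda_n$ the following is theorem~6.5 of \cite{R2}.

\begin{theorem}
\label{thmain}
Let $\kappa$ be an extension constant and let $r>0$. Suppose that
$\dist_H^\rho(X,Y)<\e$ and $\e\kappa r<1/14$, and set
$s=\kappa r(1-12\e\kappa r)^{-1}$. Then $2\e s<1$, and for any $p_0$ and
$p_1$ in one path component of $\cP_n^r(X)$ the following hold.
\begin{itemize}
\item[{\rm a)}] There are $q_0,q_1\in\cP_n^s(Y)$ with
$L(p_j\oplus q_j)<s$ for $j=0,1$.
\item[{\rm b)}] For every such pair $q_0,q_1$ and every $\delta$ with
$2\e s<\delta<1$, there are paths of projections, $p_t$ on $X$ from $p_0$
to $p_1$ and $q_t$ on $Y$ from $q_0$ to $q_1$, such that
\[
L(p_t\oplus q_t)<(1-\delta)^{-1}s\qquad\text{for all }t.
\]
Consequently $q_0$ and $q_1$ have isomorphic vector bundles.
\end{itemize}
\end{theorem}

\begin{proof}
From $0<\e\kappa r<1/14$ we have
\begin{equation}
\label{eqs}
\kappa r<\frac{\kappa r}{1-2\e\kappa r}<s<\frac1{2\e}.
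\end{equation}
Since $X$ is $\e$-dense in $Z=X\dc Y$, we can apply Theorem~\ref{thsub} to
a path in $\cP_n^r(X)$ from $p_0$ to $p_1$. Its part a), with
$K=\kappa r$, gives projections $p_j\oplus q_j$ on $Z$ with
$L(q_j)\le L(p_j\oplus q_j)<s$. For any such projections its part b), with
$K=s$, gives a path $p_t\oplus q_t$ of projections joining them, with
\[
L(p_t\oplus q_t)\le(1-2\e s)^{-1}s<(1-\delta)^{-1}s. \qedhere
\]
\end{proof}

The values $1/14$ and $12$ served only to give \eqref{eqs}. The
conclusions therefore hold for every $s$ satisfying \eqref{eqs}, and such
an $s$ exists as soon as $\e\kappa r<1/4$. Notice also that the homotopy
on $X$ is not disturbed. Because $R$ changes nothing on $X$, the path
$p_t$ in part b) is just the path with which we started, with a pause at
each end.

\section{The interval and the two-sphere}
\label{secex}

The hypothesis $K<1/(2\e)$ of Theorem~\ref{thsub} cannot in general be
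weakened. Take $n=1$ and $\kappa=1$, and let $X$ consist of the two
endpoints of $Z=[-\e,\e]$. The projection on $X$ with values $0$ and $1$
has Lipschitz constant exactly $1/(2\e)$. It extends to no projection on
$Z$, since $Z$ is connected.

For a more geometric example, let $X$ be the sphere of radius $1/2$ about
the origin of $\bR^3$, with its geodesic metric. A monopole bundle of
charge one is given by the projection
\[
p(x)=\begin{pmatrix}
\frac12+x_3 & x_1-ix_2\\[2pt]
x_1+ix_2 & \frac12-x_3
\end{pmatrix}.
\]
Here $\|p(x)-p(x')\|$ is the Euclidean distance from $x$ to $x'$, so
$L(p)\le1$. By Proposition~\ref{propext} we may take $\kappa=\sqrt6$.
Suppose that $\dist_H^\rho(X,Y)<1/10$, and apply Theorem~\ref{thsub} to
the constant path at $p$, with $r=1$ and $\e=1/10$. Part a) gives a
projection $q$ on $Y$ with
\[
L(p\oplus q)\le\frac{\sqrt6}{1-\sqrt6/5}<5.
\]
By part b), any two projections $q$ with $L(p\oplus q)<5$ are joined by a
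path of projections. Thus $\rho$ singles out an isomorphism class of
``monopole bundles'' on $Y$. The corresponding discussion in section~16 of
\cite{R2} takes the distance to be less than $1/60$.

\begin{thebibliography}{9}

\bibitem{DK}
C.~Davis and W.~M. Kahan, \emph{The rotation of eigenvectors by a
perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{HL}
H.~Li, \emph{Smooth approximation of Lipschitz projections}, Canad. Math.
Bull. \textbf{55} (2012), 762--766, arXiv:0810.4695.

\bibitem{RL}
R.-C. Li, \emph{New perturbation bounds for the unitary polar factor},
SIAM J. Matrix Anal. Appl. \textbf{16} (1995), 327--332.

\bibitem{McS}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math.
Soc. \textbf{40} (1934), 837--842.

\bibitem{R1}
M.~A. Rieffel, \emph{Lipschitz extension constants equal projection
constants}, Contemp. Math. \textbf{414} (2006), 147--162,
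arXiv:math/0508097.

\bibitem{R2}
M.~A. Rieffel, \emph{Vector bundles and Gromov--Hausdorff distance},
J. K-Theory \textbf{5} (2010), 39--103, arXiv:math/0608266.

\bibitem{R3}
M.~A. Rieffel, \emph{Vector bundles for ``Matrix algebras converge to the
sphere''}, J. Geom. Phys. \textbf{132} (2018), 181--204, arXiv:1711.04054.

\end{thebibliography}

\end{document}
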